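\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Pp}{\mathcal P}
\newcommand{\pp}{\mathfrak p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bg}{\bar\gamma}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\ind}{\operatorname{ind}}
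\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\CZ}{\mu_{\scriptscriptstyle CZ}}

\begin{document}

\title[Rigidity of the Coisotropic Maslov Index]{Rigidity of the Coisotropic Maslov Index on Arbitrary Closed Symplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed, stable, displaceable coisotropic submanifold of codimension $k$ in any closed or geometrically bounded symplectic manifold of dimension $2n$. We prove that $M$ carries a capped closed leafwise geodesic with Maslov index in $[2,\,2n-2\lfloor k/2\rfloor]$ and with positive area not exceeding the displacement energy of $M$. No rationality or monotonicity is assumed. The area bound and the lower index bound are optimal for all $n$ and $k$, and the upper index bound is optimal for $k\le 2$. The proof also shows that every closed stable coisotropic submanifold of such a manifold has positive displacement energy.
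\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{Introduction}
This paper establishes Maslov index and area rigidity for stable coisotropic submanifolds with no condition on the spheres in the ambient manifold, and narrows the range in which the index is known to lie.

Restrictions on the Maslov class of a displaceable Lagrangian submanifold go back to Viterbo \cite{Vi} and Polterovich \cite{Po}; see also \cite{KS}. Ziltener \cite{Zi} and Ginzburg \cite{Gi2} extended the Maslov index to a real valued invariant $\mu$ of capped loops in the leaves of a coisotropic submanifold. Suppose that $M^{2n-k}\subset W^{2n}$ is closed, stable and displaceable, with displacement energy $e(M)$. For symplectically aspherical $W$ and every $\eps>0$, Ginzburg found a leafwise loop with
\begin{equation}\label{eq:old}
1\le\mu\le 2n+1-k,\qquad 0<\Area\le e(M)+\eps .
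\end{equation}
He suggested that this should remain true when $\langle\omega,\pi_2(M)\rangle$ is discrete. Bator\'eo \cite{Ba} obtained a non-trivial loop satisfying \eqref{eq:old} when $W$ is rational and one of three further conditions holds: $W$ is negative monotone, $e(M)$ is less than the rationality constant, or the minimal Chern number exceeds $n$. For general closed $W$, Usher \cite{Us} showed that a closed leafwise geodesic exists, without bounds on its index.

We remove all of these assumptions on $W$. We also raise the lower bound in \eqref{eq:old} to $2$, lower the upper bound by one when $k$ is even, and eliminate $\eps$.

Spheres cause the main difficulty. An action selector may pick a constant orbit with a non-trivial capping, and the three conditions of \cite{Ba} exclude this numerically. We exclude it by the rotation symmetry of the Floer equation of an autonomous Hamiltonian. The same symmetry gives the lower bound $2$. The proof studies a single one-dimensional moduli space, and uses neither Floer homology nor a gluing theorem.

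Several ideas in the argument are borrowed. The moduli space is of the kind used by Gromov \cite{Gr} and Kerman \cite{Ke}. The use of the circle action comes from Hofer and Viterbo \cite{HV}. Invariant multivalued perturbations are due to Fukaya and Ono \cite{FO} and Liu and Tian \cite{LT}; we construct an explicit version, which avoids gluing in the spirit of \cite{CM1}. Our a priori estimate builds on those of Bolle \cite{Bo} and Ginzburg \cite{Gi1} and on the auxiliary action functional of \cite{CFP}.

\subsection{Coisotropic Maslov Index}
Let $M\subset (W^{2n},\omega)$ be coisotropic of codimension $k\geq1$, with characteristic foliation $\Ff$, so that $T\Ff=\ker\omega|_M$. Assume that $T\Ff$ is orientable, as it is when $M$ is stable. We have a symplectic splitting
$$
TW|_M\cong (T\Ff\oplus T^*\Ff)\oplus TM/T\Ff .
$$
Let $\bg=(\gamma,u)$ be a loop in a leaf together with a capping disk $u$ in $W$. A trivialization of $\gamma^*T\Ff$ transports the first summand along $\gamma$, and the linear holonomy transports the second. In a trivialization of $u^*TW$, the two together form a path $\Psi$ in $\Sp(2n)$.

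\begin{Definition}[\cite{Gi2,Zi}]
The \emph{coisotropic Maslov index} of $\bg$ is the mean index $\mu(\bg):=\Delta(\Psi)$. Its \emph{area} is $\Area(\bg):=\int_u\omega$.
\end{Definition}

We normalize $\Delta$ so that the loop $e^{2\pi it}$ in $\Sp(2)$ has mean index $2$. The papers \cite{Ba,Gi2} use the opposite sign for $\Delta$ and put a minus sign in the definition. Either way, $\mu$ is the usual Maslov index when $M$ is Lagrangian.

\begin{Example}\label{ex:sphere}
Let $S^{2m+1}(a)=\{\pi|z|^2=a\}\subset\C^{m+1}$. A Hopf circle has area $a$ and Maslov index $2m+2$.
\end{Example}

\subsection{Rigidity of the Coisotropic Maslov Index (Main Theorem)}
The leaves of a stable coisotropic submanifold carry a flat metric; see Section \ref{sec:stable}. A non-constant closed geodesic of this metric is not contractible in its leaf.

\begin{Theorem}\label{thm:main}
Let $(W^{2n},\omega)$ be a closed or geometrically bounded symplectic manifold, and let $M^{2n-k}\subset W$ be a closed, stable, displaceable coisotropic submanifold. Then there is a capped loop $\bg=(\gamma,u)$, with $\gamma$ a non-constant closed leafwise geodesic, such that
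\begin{gather*}
2\le\mu(\bg)\le 2n-2\lfloor k/2\rfloor,\\
0<\Area(\bg)\le e(M).
\end{gather*}
Moreover, the length of $\gamma$ is at most $C_M\,e(M)$, where $C_M$ depends only on the stabilizing forms and on a tubular neighborhood of $M$.
\end{Theorem}

The lengths of non-constant closed leafwise geodesics are bounded away from zero, so we obtain the following.

\begin{Corollary}
Every closed stable coisotropic submanifold of a closed or geometrically bounded symplectic manifold has positive displacement energy.
\end{Corollary}

After the work in \cite{Bo,Gi1,Ke}, Usher \cite{Us} proved this for closed $W$ under the assumption that $\langle\omega,\pi_2(M)\rangle$ is discrete.

\begin{Example}[The area bound and the lower index bound are optimal]
Take $M=S^1(a)^k\times T^{2n-2k}$ in $\R^{2k}\times T^{2n-2k}$. Here $e(M)\le a$, and a capped leafwise loop has $(\Area,\mu)=(ja,2j)$ with $j\in\Z$. So a loop with area in $(0,e(M)]$ has area exactly $e(M)$ and index exactly $2$.
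\end{Example}

\begin{Example}[The upper index bound is optimal for $k\le2$]\label{ex:upper}
Put $m=n-k$ and take $M=S^{2m+1}(a)\times S^1(2a)^{k-1}\subset\R^{2n}$. Again $e(M)\le a$. Suppose that a leafwise loop winds $i$ times around the Hopf circle and $j$ times in total around the other circles. If its area lies in $(0,e(M)]$, then $i+2j=1$, and hence $\mu=2m+2-2j(2m+1)$. This is non-positive or at least $2m+2$. Thus no upper bound smaller than $2(n-k)+2$ is possible. For $k=1,2$ this number equals $2n-2\lfloor k/2\rfloor$.
\end{Example}

\begin{Remark}
For $k\ge3$ we do not determine the best upper bound. We expect it to be $2(n-k)+2$, but we have not proved this. When $k=n$, that statement is a form of Audin's conjecture, which holds in $\C^n$; see \cite{CM2,Fu}, and \cite{Zi} for aspherical coisotropic submanifolds whose leaves form a fibration.
\end{Remark}

\section{Preliminaries}
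We fix conventions, state the standard analytic facts that we use, and relate the Maslov index to the Conley--Zehnder index.

\subsection{Symplectic Manifolds and Hamiltonians}
The manifold $W$ is \emph{geometrically bounded} if it has an almost complex structure $J$ and a complete metric, with curvature bounded above and injectivity radius bounded away from zero, in which $\omega$ is bounded and uniformly tames $J$. Closed manifolds are included. We change $J$ on a compact set so that it is $\omega$-compatible on the closure of a fixed tubular neighborhood of $M$. Norms are taken in the equivalent metric $|\xi|^2=\omega(\xi,J\xi)$.

Hamiltonians are compactly supported, $S^1=\R/\Z$, and $\iota_{X_H}\omega=-dH$. The flow of $X_H$ is $\varphi^t_H$. The displacement energy $e(M)$ is the infimum of
$$
\|G\|=\int_0^1(\max G_t-\min G_t)\,dt
$$
over all $G$ with $\varphi_G^1(M)\cap M=\emptyset$.

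\subsection{Capped Periodic Orbits and the Floer Equation}

\subsubsection{Indices}
We refer to \cite{Lo,SZ} for the following facts. The Conley--Zehnder index on $\Sp(2m)$ is normalized to equal $m$ for the flow of a small positive definite quadratic form. For a non-degenerate path $\Phi$,
\begin{equation}\label{eq:CZ}
|\CZ(\Phi)-\Delta(\Phi)|\le m,\qquad (-1)^{\CZ(\Phi)+m}=\operatorname{sign}\det(I-\Phi(1)).
\end{equation}
The difference $\CZ-\Delta$ depends only on $\Phi(1)$ and is additive under direct sums. It vanishes if all eigenvalues are real and positive.

For an arbitrary path, let $\mu_-(\Phi)$ and $\mu_+(\Phi)$ be the least and the greatest index of nearby non-degenerate paths. These are additive under direct sums, and are lower and upper semicontinuous respectively. They satisfy
$$
\mu_+(\Phi)-\mu_-(\Phi)=\dim\ker(\Phi(1)-I).
$$
The indices of a capped orbit $\bar y$ are those of its linearized flow.

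\subsubsection{Energy}
Identify $\R\times S^1$ with $S^2\setminus\{0,\infty\}$ by $z=e^{2\pi(s+it)}$. For a Hamiltonian $H=H_{s,t}$, set
$$
\db_Hu=(du-X_H\otimes dt)^{0,1},\qquad E(u)=\frac12\int\big(|\p_su|^2+|\p_tu-X_H|^2\big)\,ds\,dt .
$$
If $\db_Hu=0$ and $u(s,\cdot)\to y_\pm$ as $s\to\pm\infty$, then
\begin{equation}\label{eq:energy}
E(u)=\int u^*\omega+\int H_{-\infty,t}(y_-)\,dt-\int H_{+\infty,t}(y_+)\,dt+\int(\p_sH)(u)\,ds\,dt .
\end{equation}
If instead $\db_Hu=\nu$, the two sides differ by at most a constant times $E(u)^{1/2}\|\nu\|_{L^2}+\|\nu\|_{L^2}^2$. The \emph{defect} of a loop $y$ is $\|\dot y-X_H(y)\|_{L^2}$.

\subsubsection{Morse--Bott orbits}\label{sec:MB}
Let $H$ be autonomous. A closed manifold $Q$ of parametrized one-periodic orbits is \emph{Morse--Bott} if $\ker(d\varphi_H^1-I)=TQ$ along $Q$. We use two standard results; see \cite{BO,FOOO,HS,MS}. They apply equally to planes, that is, to maps extending over $\infty$ for a Hamiltonian that equals $H$ for $s\ll0$ and vanishes for $s\gg0$.

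\smallskip
\noindent\textbf{(F) Fredholm theory.} Maps of class $W^{1,4}$ that converge with a small exponential weight to orbits in Morse--Bott manifolds form Banach manifolds, on which $\db_H$ is a smooth Fredholm section. Fix the orbit at the negative end, and let the orbit at the positive end vary in its manifold. In a trivialization of $u^*TW$, the index is $\mu_+(y_+)-\mu_+(y_-)$ for a cylinder and $n-\mu_+(y_-)$ for a plane. For a sphere $u$ with $u(\infty)$ fixed, the index of $\db$ is $2\langle c_1,u\rangle$.

\smallskip
\noindent\textbf{(C) Compactness.} Consider solutions of bounded energy in a compact set, for a convergent sequence of tame almost complex structures. Suppose that, in the range of $s$ where the Hamiltonian is $H$, all their loops $u(s,\cdot)$ of sufficiently small defect lie in a fixed compact set whose one-periodic orbits are Morse--Bott. Then a subsequence converges to a broken solution with trees of sphere bubbles, with no loss of energy or homology. Consecutive pieces have the same parametrized asymptotic orbit. Positive energies of spheres and cylinders are bounded away from zero. If there is no breaking or bubbling, convergence holds in the Banach manifold.

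\smallskip
Tameness suffices in (C). Indeed, exponential decay on long cylinders follows from the fact that near $Q$ the local action differs from its critical value by at most a constant times the squared defect. This inequality does not involve $J$.

\subsection{Stable Coisotropic Submanifolds and Maslov Index}\label{sec:stable}
Write $\omega_M=\omega|_M$. Following Bolle, $M$ is \emph{stable} if it has one-forms $\alpha_1,\dots,\alpha_k$ that restrict to a frame of $T^*\Ff$ and satisfy $T\Ff\subset\ker d\alpha_j$. The dual frame $X_1,\dots,X_k$ of $T\Ff$ generates a locally free action of $\R^k$. The geodesics of the flat leafwise metric $\sum\alpha_j^2$ are the integral curves of the fields $\sum v_jX_j$, where $v\in\R^k$. A closed geodesic of period one has length $|v|$. By compactness, non-constant closed geodesics have length at least some $L_0>0$.

\begin{Proposition}[\cite{Bo,Gi1}]\label{prop:nbhd}
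For small $R>0$, a neighborhood of $M$ is symplectomorphic to $U_R=M\times\{p\in\R^k:|p|<R\}$ with the form $\omega_M+\sum d(p_j\alpha_j)$. The Hamiltonian vector field of a function $h(p)$ is $\sum(\p h/\p p_j)X_j$.
\end{Proposition}

Let $\Lambda>0$, and let $\bar x$ be a capped one-periodic orbit of $\Lambda|p|^2/2$. It projects to a closed geodesic $\gamma$ with $v=\Lambda p$. Adding the radial cylinder to the capping gives $\bg$, and
\begin{equation}\label{eq:proj}
\Area(\bg)=\Area(\bar x)-|v|^2/\Lambda .
\end{equation}
The next proposition refines the estimate in \cite[Section 3.1]{Gi2} by a parity argument.

\begin{Proposition}\label{prop:index}
We have
$$
\mu_+(\bar x)-n\le\mu(\bg)\le2\left\lfloor\frac{\mu_-(\bar x)+n-k}{2}\right\rfloor .
$$
\end{Proposition}

\begin{proof}
Put $m=n-k$. By \cite[Section 3.1]{Gi2}, $\mu(\bg)=\Delta(\bar x)$, and the linearized flow splits as $\Theta\oplus S$. Here $\Theta$ is the holonomy on $TM\cap\bigcap\ker\alpha_j$, and $S_t$ is the shear $X_j\mapsto X_j$, $\p_{p_j}\mapsto\p_{p_j}+t\Lambda X_j$. A change of trivialization adds the same even integer to $\Delta$ and to $\mu_\pm$. We may therefore use a trivialization that respects the splitting and is given by the frame $X_j,\p_{p_j}$ on the second summand.

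The shear is generated by a non-negative quadratic form of rank $k$, and $\Delta(S)=\mu_-(S)=0$, $\mu_+(S)=k$. Hence $\mu_+(\bar x)=\mu_+(\Theta)+k\le\Delta(\bar x)+n$ by \eqref{eq:CZ}.

Now take a non-degenerate $\Theta'$ near $\Theta$ with $\CZ(\Theta')=\mu_-(\Theta)=\mu_-(\bar x)$. Then $\Delta(\Theta')\le\mu_-(\bar x)+m$. If the right-hand side is odd, then $\det(I-\Theta'(1))<0$, so $\Theta'(1)$ has a positive real eigenvalue. The generalized eigenspaces of such eigenvalues span a symplectic subspace of dimension at least two, which contributes nothing to $\CZ-\Delta$. In this case, therefore, $\Delta(\Theta')\le\mu_-(\bar x)+m-1$. Finally let $\Theta'\to\Theta$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{The Hamiltonian and an A Priori Estimate}\label{sec:ham}
Fix a point $x_0\in M$ and a function $\zeta$ with compact support in $U_R$ that equals one on $U_{R/2}$. Put
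$$
\beta_0=\zeta\sum_{j=1}^k p_j\alpha_j,\qquad \beta_j=\zeta\alpha_j\quad(1\le j\le k),
$$
and define
$$
C=2\max_{0\le j\le k}\|d\beta_j\|_\infty,\qquad E_1=e(M)+2,\qquad C_1=CE_1+1 .
$$
These constants do not depend on the choices that follow.

Let $0<\eps<1$. Choose $G$ displacing $M$, with $\|G\|<e(M)+\eps$ and $G_t=0$ for $t\in[0,1/2]$. Choose $r<R/2$ so that $\varphi^1_G$ displaces $\overline{U}_r$. Let $\kappa\ge0$ be a smooth non-increasing function with $\kappa(\varrho)=r^2-\varrho^2/2$ on $[0,r/2]$ and $\kappa=0$ on $[r,\infty)$. Set
$$
K_0=\Lambda\kappa(|p|),\qquad\lambda=\max K_0=\Lambda r^2,
$$
where $\Lambda$ is so large that
\begin{equation}\label{eq:Lambda}
\lambda>4\|G\|,\qquad \lambda/128>(1+r\sqrt k)C_1,\qquad kC_1^2/\Lambda<\eps .
\end{equation}

Pick $0<r_0<r/4$ with $\Lambda r_0<L_0$. The only one-periodic orbits of $-K_0$ in $\{|p|\le r_0\}$ are the points of $M$. They form a Morse--Bott manifold, and $\mu_+=n$ for the constant capping.

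Let $K$ be a $C^\infty$-small perturbation of $K_0$, with $K-K_0$ supported in $\{r_0\le|p|\le r/2\}$, and put $H=-K$. We still have $0\le K\le\lambda$. Let $\Pp$ be the set of one-periodic orbits of $H$ contained in $\{|p|\le r/4\}$. By Proposition \ref{prop:generic} we can choose $K$ so that $\Pp$ consists of $M$ and finitely many Morse--Bott circles of non-constant orbits.

Define functionals on loops by
$$
B_0(y)=\int_y\beta_0+\int_0^1K_0(y)\,dt,\qquad B_j(y)=\int_y\beta_j\quad(1\le j\le k).
$$
They do not involve a capping. Let $Y$ be the Hamiltonian vector field of $-K_0$. Proposition \ref{prop:nbhd} gives $\iota_Yd\beta_0=dK_0$, and $\iota_Yd\beta_j=0$ for $j\ge1$. Thus, for every $j$,
\begin{equation}\label{eq:dB}
dB_j(y)\xi=\int_0^1d\beta_j(\xi,\dot y-Y)\,dt .
\end{equation}

\begin{Lemma}\label{lem:apriori}
The following hold if $K$ is sufficiently close to $K_0$.
\begin{enumerate}
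\item Suppose that two loops $y,y'$ are joined by a finite chain of smooth cylinders, finite or infinite, with total energy $E$ with respect to $H$. Then $|B_j(y)-B_j(y')|\le CE+\eps$ for all $j$. The cylinders need not solve any equation.
\item There is $c>0$ such that every loop $y$ with defect less than $c$ and with $|B_j(y)-B_j(x_0)|\le C_1$ for all $j$ lies in $\{|p|<r/4\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\Sigma$ be the set of values of $B_j$ on the one-periodic orbits of $Y$. It is compact and contains $0$. It also has measure zero. To see this, let $\varphi^t$ be the flow of $Y$. For $x$ near the fixed set of $\varphi^1$, consider the loop
$$
y_x(t)=\varphi^t\big(\exp_x(t\exp_x^{-1}\varphi^{-1}(x))\big).
$$
By \eqref{eq:dB}, the fixed points are critical points of the smooth function $x\mapsto B_j(y_x)$, and Sard's theorem applies.

Choose an open set $N\supset\Sigma$ of measure less than $\eps$. A sequence of loops with $\|\dot y-Y\|_{L^2}\to0$ has a subsequence that either converges in $W^{1,2}$ to an orbit or leaves every compact set. Hence $\|\dot y-Y\|_{L^2}\ge c'>0$ whenever $B_j(y)\notin N$. Assume that $|X_H-Y|\le c'/2$. For such loops we then have $\|\dot y-Y\|_{L^2}\le2\|\dot y-X_H\|_{L^2}$. So, whenever $B_j(u(s,\cdot))\notin N$,
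$$
\Big|\frac{d}{ds}B_j(u(s,\cdot))\Big|\le \frac C2\big(\|\p_su\|_{L^2}^2+\|\p_tu-X_H\|^2_{L^2}\big).
$$
It follows that the part outside $N$ of the interval between $B_j(y)$ and $B_j(y')$ has measure at most $CE$.

(2) Suppose not, and let $K\to K_0$ and $c\to0$. The loops cannot escape to infinity, since there $B_0=0$, while $B_0(x_0)=\lambda>C_1$. We obtain an orbit $x$ of $Y$ that satisfies the same bounds and does not lie in $\{|p|<r/4\}$. Let $v$ be its velocity, with $v=0$ and $p\cdot v=0$ if $x$ is constant. Then $B_j(x)=v_j$ for $j\ge1$, and $B_0(x)=p\cdot v+K_0(x)$. Hence $|v|\le\sqrt kC_1$ and
$$
\lambda-K_0(x)\le(1+r\sqrt k)C_1<\lambda/128 .
$$
This forces $|p|<r/8$, a contradiction.
\end{proof}

\subsection{Special Orbits}
Choose a smooth function $b\colon S^1\to[0,1]$ supported in $(0,1/2)$ with integral $1/4$. Choose a smooth non-increasing function $\sigma$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $T>0$, let $a(s,t)$ be smooth and non-increasing in $s$, with
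$$
a=1\ \text{ for } s\le-2,\qquad a=b(t)\sigma(s/T)\ \text{ for } s\ge-1 .
$$
Let $\theta(s)$ be a smooth function that vanishes outside $[-1,T+1]$, equals $1$ on $[0,T]$, and is monotone on the two remaining intervals. For $\tau\in[0,1]$, set
$$
H^\tau_{s,t}=-a(s,t)K+\tau\theta(s)G_t .
$$
This equals $H$ near $z=0$ and vanishes near $z=\infty$.

\begin{Definition}\label{def:conf}
A \emph{configuration} consists of:
\begin{itemize}
\item a number $\tau\in[0,1]$ and orbits $y_0=x_0,y_1,\dots,y_l\in\Pp$, where $l\ge0$;
\item \emph{cylinders} $u_1,\dots,u_l$ with $\db_Hu_j=0$, where $u_j$ runs from $y_{j-1}$ at $-\infty$ to $y_j$ at $+\infty$;
\item a \emph{plane} $u_*\colon S^2\setminus\{0\}\to W$ with $\db_{H^\tau}u_*=0$, asymptotic to $y_l$;
\item non-constant $J$-holomorphic \emph{spheres} $w_1,\dots,w_d$, where $d\ge0$. Each $w_i$ has an \emph{attaching point} in the domain of a cylinder, of the plane, or of an earlier sphere, and the image of this point is $w_i(\infty)$.
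\end{itemize}
The total class in $H_2(W;\Z)$ must vanish. A cylinder of zero energy is called \emph{trivial} and must carry an attaching point. The \emph{complexity} of the configuration is $l+d$. The \emph{root} of a component is its negative end, or the point $\infty$ in the case of a sphere.
\end{Definition}

Attaching points may coincide with one another or with the root of a sphere. A stable broken map therefore gives a configuration once its constant spheres are collapsed.

Let $\bar y_j$ be the orbit $y_j$, capped by $u_1,\dots,u_j$ together with the trees of spheres attached to them.

\begin{Definition}
The orbit $\bar y_j$ is \emph{special} if it is non-constant and $\mu_+(\bar y_j)=n+2$.
\end{Definition}

Adding \eqref{eq:energy} over all components, we find that the total energy of a configuration is
\begin{equation}\label{eq:total}
E=-\lambda+\int(\p_sH^\tau)(u_*)\,ds\,dt\le\tau\|G\| .
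\end{equation}

\begin{Lemma}\label{lem:ends}
If $T$ is large, the only configuration with $\tau\in\{0,1\}$ is the constant plane $x_0$, with $\tau=0$ and complexity zero.
\end{Lemma}

\begin{proof}
If $\tau=0$, then $E=0$ and the claim follows.

Let $\tau=1$ and $s\in[0,T]$. The flow of $H^1_s$ preserves $\supp K$ during $t\in[0,1/2]$ and then displaces it. So no one-periodic orbit of $H_s^1$ meets $\supp K$ during $[0,1/2]$. By the Arzel\`a--Ascoli theorem, any loop that does so has squared defect at least some $c_0>0$, independent of $s$ and $T$. By \eqref{eq:total}, the set of $s\in[0,T]$ for which $u_*(s,\cdot)$ is such a loop has measure at most $2\|G\|/c_0$. The term $-aK$ contributes at most $3\lambda/4$ to the integral in \eqref{eq:total} over $s\le0$. Therefore
$$
0\le E\le-\frac\lambda4+\|G\|+\frac{\lambda\max|\sigma'|}{T}\cdot\frac{2\|G\|}{c_0}.
$$
For large $T$ this contradicts \eqref{eq:Lambda}.
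\end{proof}

Fix such a $T$. The following result is proved in Section \ref{sec:special}.

\begin{Theorem}\label{thm:special}
Some configuration has a special orbit.
\end{Theorem}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\bar y$ be a special orbit. It lies on a Morse--Bott circle, so $\mu_-(\bar y)=n+1$. Let $E'$ be the energy of the components that form its capping. By \eqref{eq:energy}, \eqref{eq:total} and Lemma \ref{lem:apriori},
\begin{equation}\label{eq:y}
E'=\Area(\bar y)-(\lambda-K(y))\le\|G\|,\qquad |B_j(y)|\le CE'+\eps\quad(1\le j\le k).
\end{equation}

Let $K\to K_0$. A subsequence of the orbits $y$ converges to an orbit $x$ of $\Lambda|p|^2/2$ with $r_0\le|p|\le r/4$. The cappings need not converge. We take one $y$ far along the subsequence and transfer its capping to $x$ by a thin cylinder. Differences between the indices or areas of $\bar x$ and $\bar y$ do not depend on which capping is transferred. Semicontinuity therefore gives $\mu_+(\bar x)\ge n+2$ and $\mu_-(\bar x)\le n+1$. By Proposition \ref{prop:index}, the projection $\bg_\eps$ of $\bar x$ satisfies
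\begin{equation}\label{eq:mu}
2\le\mu(\bg_\eps)\le2\left\lfloor\frac{2n+1-k}2\right\rfloor=2n-2\lfloor k/2\rfloor .
\end{equation}
Its velocity $v$ satisfies $L_0\le|v|\le\sqrt kC_1$, and $\lambda-K_0(x)=|v|^2/(2\Lambda)$. By \eqref{eq:proj} and \eqref{eq:y}, we may assume that $\Area(\bg_\eps)$ is within $\eps$ of $E'-|v|^2/(2\Lambda)$, and that $v_j$ is within $\eps$ of $B_j(y)$. Using \eqref{eq:Lambda}, we get
\begin{equation}\label{eq:area}
\Area(\bg_\eps)\le e(M)+2\eps,\qquad |v_j|\le C\big(\Area(\bg_\eps)+2\eps\big)+2\eps .
\end{equation}

Now let $\eps\to0$. Along a subsequence, $\gamma_\eps$ converges to a non-constant closed leafwise geodesic $\gamma$, and $\Area(\bg_\eps)$ converges to a number $A$. By \eqref{eq:area},
$$
0<\operatorname{length}(\gamma)\le\sqrt k\,CA,\qquad A\le e(M).
$$
This proves the length bound with $C_M=\sqrt k\,C$.

Transfer the cappings of the $\gamma_\eps$ to $\gamma$. This changes indices and areas by amounts that tend to zero. The indices of the cappings of $\gamma$ differ by even integers. So, along a further subsequence, the transferred cappings all have the same index, and this index satisfies \eqref{eq:mu}. The areas of all cappings of $\gamma$ with this index form a coset of the group
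$$
\Pi=\{\langle\omega,S\rangle: S\in\pi_2(W),\ \langle c_1,S\rangle=0\}\subset\R ,
$$
and $A$ lies in the closure of this coset. If $\Pi$ is discrete, one of these cappings has area $A\in(0,e(M)]$. Otherwise $\Pi$ is dense, and again one of them has area in $(0,e(M)]$. \qed

\section{Existence of a Special Orbit}\label{sec:special}
Configurations of complexity zero form a space of expected dimension one with a single boundary point, so they must degenerate. We perturb the equations so that every degeneration without a special orbit disappears. The perturbation of a cylinder or a sphere must be invariant under reparametrization. For this reason we attach it to the places where the map resembles a given model.

\subsection{Patterns}
Let $\Gamma=\mathrm{PSL}(2,\C)$, and view its Lie algebra as a space of real vector fields on $S^2$. Embed $W$ in a bounded subset of a Euclidean space. Call a smooth map $f\colon S^2\setminus\{0,\infty\}\to W$ \emph{asymmetric} if $df(\xi)\not\equiv0$ for every non-zero $\xi\in\operatorname{Lie}\Gamma$.

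Given such an $f$, choose a relatively compact open annulus in $S^2\setminus\{0,\infty\}$ on which this property already holds. This is possible because $\operatorname{Lie}\Gamma$ is finite-dimensional. Choose a smooth two-form $\rho$ on $S^2$ that is positive on the annulus and zero elsewhere. For a measurable map $u\colon S^2\to W$, define
$$
F_u\colon\Gamma\to\R,\qquad F_u(\phi)=\int_{S^2}|u\circ\phi-f|^2\rho=\int_{S^2}|u-f\circ\phi^{-1}|^2\,(\phi^{-1})^*\rho .
$$
The second expression shows that $F_u$ is smooth, and that $F_{u_i}\to F_u$ in $C^\infty_{\mathrm{loc}}$ if $u_i\to u$ almost everywhere. We also have $F_{u\circ\psi}(\phi)=F_u(\psi\phi)$.

The Hessian of $F_f$ at the identity is $2\int|df(\xi)|^2\rho$, which is positive definite. As $F_u(\id)\to0$, the two-jet of $F_u$ at $\id$ tends to that of $F_f$. Hence there is $\delta>0$ such that, for every $u$, every critical point of $F_u$ with value at most $\delta$ is non-degenerate. Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ that is positive exactly on $[0,\delta/2)$.

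\begin{Definition}
A \emph{pattern} is an asymmetric map $f$ with such a choice of $\rho$, $\delta$ and $\chi$. An \emph{occurrence} of $f$ in $u$ is a critical point $\phi$ of $F_u$ with $F_u(\phi)\le\delta$. It is \emph{active} if $F_u(\phi)<\delta/2$.
\end{Definition}

Occurrences are non-degenerate critical points. So a map that is invariant under a one-parameter subgroup of $\Gamma$ has none. This applies to constant maps and to trivial cylinders.

\begin{Lemma}\label{lem:local}
Let $u$ lie in one of the Banach manifolds of spheres, cylinders or planes. Then $f$ has finitely many occurrences in $u$. They extend to critical points of $F_{u'}$ that depend smoothly on $u'$ near $u$, and these include all the occurrences in $u'$.
\end{Lemma}

\begin{proof}
The function $(u,\phi)\mapsto F_u(\phi)$ is smooth. By the implicit function theorem, it suffices to show that occurrences $\phi_i$ in maps $u_i\to u$ cannot diverge in $\Gamma$.

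If they do, a subsequence of $\phi_i$ converges to a constant away from one point. At its punctures, $u$ converges uniformly to orbits. So a subsequence of $u_i\circ\phi_i$ converges almost everywhere either to a constant or to a map $z\mapsto y(\arg\psi(z)/2\pi)$, where $y$ is an orbit and $\psi\in\Gamma$. The identity is an occurrence in this limit. But the limit is invariant under a one-parameter subgroup, a contradiction.
\end{proof}

\subsection{Perturbed Configurations}
Let $\mathcal V$ be the space of smooth compactly supported sections of $\operatorname{Hom}^{0,1}(TS^2,TW)$ over $S^2\times W$. For $\eta\in\mathcal V$ and $\phi\in\Gamma$, write
$$
\eta^\phi(u)(z)=\eta\big(\phi^{-1}(z),u(z)\big)\circ d\phi^{-1}(z).
$$

\begin{Definition}
A \emph{perturbation} $\pp$ consists of a section $\eta_*\in\mathcal V$, finitely many patterns $f$, and for each $f$ a finite list $\eta_{f,1},\dots,\eta_{f,N_f}\in\mathcal V$. Its \emph{size} is the sum of the supremum norms of all these sections.

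A \emph{$\pp$-configuration} is as in Definition \ref{def:conf}, with two changes. First, for each $f$ it includes an \emph{injective} labeling $\ell$ of the active occurrences of $f$, in all components together, by elements of $\{1,\dots,N_f\}$. Second, the right-hand side of the equation for each component $u$ is
\begin{equation}\label{eq:pert}
\sum_f\ \sum_{\phi\text{ active in }u}\chi(F_u(\phi))\,\eta_{f,\ell(\phi)}^\phi(u),
\end{equation}
with the further term $\tau\eta_*^{\id}(u)$ if $u$ is the plane. We write $\Mm(\pp)$ for the set of $\pp$-configurations.
\end{Definition}

The equation for a sphere is invariant under $\Gamma$. The equation for a cylinder is invariant under translations and rotations. In both cases the labels move with the occurrences.

Each label is used at most once, and the $L^2$-norm of a one-form is conformally invariant. So the total $L^2$-norm of the right-hand sides is at most a constant times the size of $\pp$. By \eqref{eq:total} and the remark after \eqref{eq:energy}, there is $\eps_0>0$ such that all $\pp$-configurations have energy at most $E_1$ when the size is less than $\eps_0$. We consider only such perturbations.

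\begin{Lemma}\label{lem:asym}
Every sphere and every non-trivial cylinder in a $\pp$-configuration is asymmetric.
\end{Lemma}

\begin{proof}
Suppose that $du(\xi)\equiv0$ with $\xi\ne0$. Then $u$ has no occurrences, so it solves the unperturbed equation. Also $u^*\omega=0$. If $u$ is a sphere, it is therefore constant.

If $u$ is a cylinder, then $E(u)=H(y_-)-H(y_+)$. This vanishes if both orbits lie in $M$. Otherwise one of the orbits is non-constant. The field $\xi$ must vanish at the corresponding puncture, since otherwise $u$ would extend continuously over it. Nor can $\xi$ be elliptic, since then $u$ would be constant on small circles around the puncture. Thus every non-constant flow line of $\xi$ tends to this puncture in forward or backward time. Hence $H\circ u$ is constant, and again $E(u)=0$.
\end{proof}

\begin{Proposition}\label{prop:compact}
Let $\pp_i\to\pp$ be perturbations with the same patterns and the same numbers $N_f$, whose sections converge smoothly and have supports in a fixed compact set. Every sequence $\bu_i\in\Mm(\pp_i)$ has a subsequence of constant complexity that converges, in the sense of Gromov and Floer, to some $\bu\in\Mm(\pp)$. Moreover:
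\begin{enumerate}
\item The complexity of $\bu$ is at least that of $\bu_i$. If they are equal, then after reparametrization the attaching points converge, and the components converge in their Banach manifolds.
\item Let $f$ be any pattern, whether or not it belongs to $\pp$. If every $\bu_i$ has at least $q$ occurrences of $f$, then so does $\bu$.
\item If every $\bu_i$ has a special orbit, then so does $\bu$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Outside a compact subset of $W$, the components are $J$-holomorphic and have bounded area. By the monotonicity lemma \cite{Si}, the configurations stay in a compact set.

Consider one sequence of components $u_i$. It has at most $\sum N_f$ active occurrences. Passing to a subsequence, we may list them as $\phi_{i,1},\dots,\phi_{i,h}$, with patterns and labels independent of $i$, and assume that their coefficients $c_{i,j}$ in \eqref{eq:pert} converge. Let $\eta_{i,j}$ be the corresponding sections. Following Gromov \cite{Gr}, consider the graph
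$$
\tilde u_i=(\phi_{i,1}^{-1},\dots,\phi_{i,h}^{-1},u_i),
$$
which takes values in $(S^2)^h\times W$. It solves the \emph{unperturbed} equation for the pulled-back Hamiltonian and the almost complex structure
$$
\tilde J_i(\xi_1,\dots,\xi_h,\xi)=\Big(\sqrt{-1}\,\xi_1,\dots,\sqrt{-1}\,\xi_h,\ J\xi-2J\sum_jc_{i,j}\,\eta_{i,j}(\xi_j)\Big).
$$
For the plane, we add one more factor, with the identity map, to absorb $\tau\eta_*$. The structures $\tilde J_i$ converge. They are tamed by a fixed product form that gives the sphere factors large area, and the graphs have bounded energy.

The one-periodic orbits in $(S^2)^h\times\{|p|\le r/4\}$ are Morse--Bott. By Lemma \ref{lem:apriori}, the loops of small defect in the cylinders, and in the part $s\le-2$ of the plane, lie in this set. So (C) applies to the graphs.

For each $j$, exactly one limit component has degree one in the $j$th sphere factor, and the others are constant in that factor. Let $u$ be the projection of this component to $W$. There are reparametrizations $\psi_i$ such that $u_i\circ\psi_i\to u$ away from finitely many points, and such that $\psi_i^{-1}\phi_{i,j}$ converges in $\Gamma$. The limit is an occurrence in $u$, with coefficient $\lim c_{i,j}$. In particular, $u$ is neither a constant sphere nor a trivial cylinder. By non-degeneracy, distinct sequences of occurrences of one pattern have distinct limits. Conversely, by the implicit function theorem, every active occurrence in a limit component is a limit of active occurrences. We give it their label. The projected components then solve the equations for $\pp$.

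Suppose that the $u_i$ are spheres or non-trivial cylinders. Then the projected limit has a component of positive energy. This was just shown if $h>0$, and it follows from (C) if $h=0$. So the energies of such components are bounded away from zero, and the complexities of the $\bu_i$ are bounded.

We now apply this to all components, keeping the attaching points as marked points, and collapse the constant spheres. This gives $\bu$. Every cylinder or sphere of $\bu_i$ contributes at least one cylinder or sphere to $\bu$. Breaking, bubbling, or the escape of an attaching point along a cylindrical end contributes an additional one. This proves (1).

For (2), add the $q$ occurrences as further factors of the graphs, with coefficient zero, and argue as above. For (3), the special orbits converge within one Morse--Bott circle, and the relative homology classes of their cappings are preserved in the limit.
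\end{proof}

\begin{Definition}
A perturbation $\pp$ is \emph{admissible} if:
\begin{enumerate}
\item[(a)] each $\pp$-configuration has at most $N_f$ occurrences, active or not, of each pattern $f$ of $\pp$;
\item[(b)] the only $\pp$-configuration with $\tau\in\{0,1\}$ is the constant one of Lemma \ref{lem:ends};
\item[(c)] no $\pp$-configuration has a special orbit.
\end{enumerate}
\end{Definition}

By Proposition \ref{prop:compact}, admissibility persists under small changes of the sections within a finite-dimensional space. For (b), note that configurations converging to the constant one eventually have complexity zero and no occurrences. If they have $\tau=0$, they solve the unperturbed equation and are therefore constant.

Condition (a) gives local descriptions of $\Mm(\pp)$. Take a tuple of maps with at most $N_f$ occurrences of each $f$, and label all these occurrences injectively. By Lemma \ref{lem:local}, the perturbed equations then define a smooth section near this tuple. We call it a \emph{branch}. Its linearization differs from that in (F) by a compact operator. The nearby $\pp$-configurations are the zeros of the finitely many branches that satisfy the matching conditions. The Banach manifolds are second countable, so countably many branches describe all configurations.

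\subsection{Removing Degenerations}

\begin{Proposition}\label{prop:remove}
If there is an admissible perturbation, then there is one for which all configurations have complexity zero.
\end{Proposition}

\begin{proof}
Let $\pp$ be admissible. The maximal complexity $c$ in $\Mm(\pp)$ is finite by Proposition \ref{prop:compact}. Assuming that $c>0$, we construct an admissible perturbation with smaller maximal complexity.

\smallskip
\emph{Step 1: new parameters.} For a component $u$, let $D_u$ be the linearization of its equation, restricted to variations that fix the root. For a trivial cylinder, this operator is translation invariant and invertible on the weighted spaces.

Let $u$ be a sphere or a non-trivial cylinder in a configuration of complexity $c$. By Lemma \ref{lem:asym}, we may use $f=u$ as a new pattern. The identity is an active occurrence of $f$ in $u$. The forms $\eta^{\id}(u)$, for $\eta\in\mathcal V$, are dense in the target of $D_u$. So there is a finite-dimensional space $V_f\subset\mathcal V$ such that
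\begin{equation}\label{eq:onto}
\begin{gathered}
\text{for some active occurrence $\phi$ of $f$ in $u$,}\\
\text{the forms $\eta^\phi(u)$, $\eta\in V_f$, span the cokernel of $D_u$.}
\end{gathered}
\end{equation}
Similarly, since $\tau>0$ by (b), the cokernel for the plane is spanned by the forms $\tau\eta^{\id}(u_*)$ with $\eta$ in a finite-dimensional space $V_*$.

These conditions are open and invariant under reparametrization. By maximality of $c$ and Proposition \ref{prop:compact}(1), the configurations of complexity $c$ form a compact set modulo reparametrization. Hence finitely many new patterns $f$, and a single space $V_*$, suffice for all of them.

For each new $f$, choose $N_f$ at least as large as the number of its occurrences in any element of $\Mm(\pp)$. These numbers are bounded, by Proposition \ref{prop:compact}(2) and Lemma \ref{lem:local}. Put
$$
V=V_*\oplus\bigoplus_{f\text{ new}}V_f^{N_f}.
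$$
An element $\nu\in V$ supplies lists for the new patterns and a change of $\eta_*$. Call the resulting perturbation $\pp+\nu$. Forgetting the new labels maps $\Mm(\pp+0)$ to $\Mm(\pp)$, so $\pp+0$ is admissible. By Proposition \ref{prop:compact}, for all small $\nu$ the perturbation $\pp+\nu$ is admissible, its configurations have complexity at most $c$, and those of complexity $c$ still satisfy the spanning conditions.

\smallskip
\emph{Step 2: transversality.} Consider a configuration of complexity $c$ for a small $\nu$. For each sphere or non-trivial cylinder, take $f$ and $\phi$ as in \eqref{eq:onto}. The labeling is injective, so the copy of $V_f$ with index $\ell(\phi)$ enters the equations only through the occurrence $\phi$. Likewise, $V_*$ enters only the equation of the plane. Thus, with $\nu$ as a variable, the linearized equations of all components are jointly surjective, even with all roots fixed.

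Each matching condition prescribes the value of one component at its root in terms of an earlier component. So these conditions are also cut out transversally. We apply the Sard--Smale theorem to the countably many branches, and to the equations of the single components. For generic small $\nu$, the following spaces are then regular near every configuration of complexity $c$:
\begin{itemize}
\item the space of parametrized configurations of the same combinatorial type;
\item the space of first cylinders $u_1$, with root $x_0$;
\item the space of pairs $(\tau,u_*)$, with the root free in its Morse--Bott manifold.
\end{itemize}

\smallskip
\emph{Step 3: dimensions.} Suppose that a configuration of complexity $c=l+d$ exists for such a $\nu$. Its total class is zero and $\mu_+(x_0)=n$. So by (F), the indices of the operators $D_u$ add up to zero. Counting $\tau$ and the attaching points, the first space has dimension $1+2d$.

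On this space act the translations of each cylinder and the four-dimensional group of automorphisms of each sphere that fix $\infty$. The infinitesimal action is injective, by Lemma \ref{lem:asym} and because trivial cylinders carry attaching points. Hence $1+2d\ge l+4d$. Since $c>0$, we get $d=0$ and $l=1$.

The cylinder $u_1$ is then non-trivial. Its root is constant, so it can be rotated as well as translated. By Lemma \ref{lem:asym}, the vectors $\p_su_1$ and $\p_tu_1$ are independent elements of $\ker D_{u_1}$.

If $y_1\in M$, both motions preserve the matching condition with the plane. This is impossible, because the first space has dimension one.

So $y_1$ lies on a Morse--Bott circle. Regularity of the second space gives $\ind D_{u_1}\ge2$. The third space is non-empty and has dimension $2+\ind D_{u_*}=2-\ind D_{u_1}$. Therefore
$$
\mu_+(\bar y_1)-n=\ind D_{u_1}=2 .
$$
Thus $\bar y_1$ is special, contrary to (c). So $\Mm(\pp+\nu)$ has no configuration of complexity $c$.
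\end{proof}

\subsection{Proof of Theorem \ref{thm:special}}
Suppose that no configuration has a special orbit. By Lemma \ref{lem:ends}, the zero perturbation with no patterns is admissible. Proposition \ref{prop:remove} gives an admissible $\pp$ whose configurations are single planes. The set $Z$ of the underlying pairs $(\tau,u_*)$ is compact. We show that it is a weighted oriented one-manifold with exactly one boundary point, and that this is impossible; compare \cite{CMS}.

\smallskip
\emph{Regularity.} Let $S\ge0$ be the Hessian of $H$ at $x_0$. At the constant solution with $\tau=0$, the linearized equation is $\p_s\xi+J\p_t\xi+aS\xi=0$. A solution $\xi$ that decays at $-\infty$ and extends over $z=\infty$ satisfies
$$
\int|\p_s\xi|^2\,ds\,dt=\frac12\int\p_sa\,\langle S\xi,\xi\rangle\,ds\,dt\le0 ,
$$
so $\xi=0$. The index is zero, so the operator is invertible. For $\tau>0$ we argue as in Steps 1 and 2 above, using only $V_*$. After a small generic change of $\eta_*$, the zero set of every branch is a one-manifold. The only boundary point is the constant solution. Near it there are no occurrences, and hence there is just one branch.

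\smallskip
\emph{Orientation.} Consider the operators $J\p_t+\vartheta S$ on loops in $T_{x_0}W$, for $\vartheta\in[0,1]$. Their eigenvalues are non-decreasing in $\vartheta$. For $\vartheta>0$ their kernel is $T_{x_0}M$, since the corresponding flow is a shear. So their negative eigenvalues stay away from zero. With a small exponential weight, we may therefore scale the Hamiltonian term in the linearization to zero through Fredholm operators. We then remove the remaining compact terms linearly, and arrive at a complex linear Cauchy--Riemann operator. Its complex orientation orients the zero sets of all branches. These orientations agree wherever two branches coincide.

\smallskip
\emph{The count.} Cover $Z$ by finitely many neighborhoods $O_i$ as in Lemma \ref{lem:local}, centered at points of $Z$. The branches on $O_i$ are indexed by the injective labelings of the occurrences at the center. Let $\varpi$ be a one-form whose support meets $Z$ in a compact subset of $O_i$. Define $I_i(\varpi)$ as the average, over the branches, of the integral of $\varpi$ over the zero set.

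The functionals $I_i$ and $I_j$ agree on $O_i\cap O_j$. Indeed, near a point of the overlap, only the occurrences at that point can be active. The restriction of a uniformly distributed injective labeling to a subset is again uniformly distributed. So near that point both functionals equal the average over the labelings of its own occurrences.

Choose smooth functions $h_i$ supported in $O_i$ with $\sum h_i=1$ on $Z$. They exist because the fourth power of the $W^{1,4}$-norm is smooth. Then
$$
\sum_iI_i(dh_i)=\sum_{i,j}I_i(h_j\,dh_i)=\sum_jI_j\Big(h_j\sum_idh_i\Big)=0 .
$$
By Stokes' theorem, the left-hand side equals $\pm\sum_ih_i(0,x_0)=\pm1$. This contradiction proves the theorem. \qed

\section{Appendix: Generic Autonomous Hamiltonians}
We prove the genericity statement used in Section \ref{sec:ham}. The argument is of Kupka--Smale type; compare \cite{Ro}. Put $O=\{r_0<|p|<r/2\}$. The function $K_0$ has no critical points in $\overline O$.

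\begin{Proposition}\label{prop:generic}
There are arbitrarily $C^\infty$-small functions $h$ supported in $\overline O$ such that every one-periodic orbit of $H=-K_0+h$ in $O$ satisfies $\ker(d\varphi^1_H-I)=\R X_H$.
\end{Proposition}

Such orbits are isolated up to time shift, and there are no one-periodic orbits on the invariant set $\{|p|=r_0\}$. So only finitely many circles of non-constant orbits lie in $\{|p|\le r/4\}$.

\begin{proof}
Work in a small neighborhood of zero in the Fr\'echet space of smooth functions supported in $\overline O$. The set $O$ is invariant, $X_H\ne0$ on $\overline O$, and the periods of orbits in $\overline O$ are at least $1/q_0$ for a fixed integer $q_0$. For positive integers $l$ and $i$, let $Z_{l,i}(h)$ be the set of fixed points $x\in O$ of $\varphi_H^{1/l}$ such that
$$
\operatorname{dist}(x,\p O)\ge1/i,\qquad\operatorname{dist}\big(\varphi_H^{1/(lq)}(x),x\big)\ge1/i\quad(2\le q\le q_0).
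$$
This set is compact and consists of points of minimal period $1/l$. Every one-periodic orbit in $O$ meets one of these sets. For fixed $l$ and $i$, the desired property on $Z_{l,i}(h)$ is an open condition on $h$. By Baire's theorem, it suffices to show that it is dense.

Along an embedded arc of an orbit, the differential of a perturbation can be prescribed freely, subject to vanishing on $X_H$. Such perturbations move $\varphi_H^{1/l}(x)$ in every direction tangent to the energy level. Use local coordinates that include $H$, and let $x$ range over a hypersurface transverse to the flow. The equation $\varphi_H^{1/l}(x)=x$ then consists of $2n-1$ equations in $2n-1$ unknowns. Near $Z_{l,i}(h)$, they become submersive once finitely many parameters are added. By Sard's theorem, a small perturbation achieves $\ker(d\varphi_H^{1/l}-I)=\R X_H$ for all orbits of period $1/l$ near this set. Only finitely many of them meet a compact neighborhood of it.

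Next add a function that vanishes to first order along these orbits. Its Hessian along an arc can be chosen to change the linearized return map on $\ker dH/\R X_H$ into any nearby symplectic map. We choose it so that no $l$th root of unity is an eigenvalue of this map. Then $\ker(d\varphi_H^1-I)=\ker(d\varphi_H^{1/l}-I)=\R X_H$, as required.
\end{proof}

\end{document}
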